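\documentclass[12pt]{article}
\usepackage{amsmath}

\def\bg{{\bar g}}
\def\hg{{\hat g}}
\def\bR{{\bar R}}
\def\bF{{\bar F}}
\def\om{\omega}
\def\gm{\gamma}

\begin{document}

\begin{titlepage}

\begin{center}
{\Large {\bf Note on Physical States of 4D Quantum Gravity at Finite Coupling and Complex Ghosts}}
\end{center}

\vspace{5mm}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
It has been proposed that the physical state conditions conceal ghosts in the four-dimensional quantum gravity whose conformal mode is governed by the Wess-Zumino action. These conditions have been solved at vanishing Weyl coupling $t$, where the gravitational dressing exponents, called Riegert charges, are all real. We solve them at finite coupling for states carrying a large charge $n$ of a conformal scalar field, in the limit $n\to\infty$ with $t^2n$ fixed. The frequencies of all excitations are given by explicit algebraic equations, for any fixed value of the anomaly coefficient. For a scalar without self-interaction they are all real if and only if $t^2n\le 6$. With a quartic or an $R^2$ coupling in an explicit range, complex frequencies appear already at first order. Two equal complex modes form a physical state with a complex Riegert charge, and two conjugate modes form a physical state with a real one. Thus the physical state conditions do not remove complex ghosts.
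\end{abstract}
\end{titlepage}

Four-derivative theories of gravity are renormalizable and can be asymptotically free \cite{stelle,t77,ft82}, but they contain ghosts. Interactions can move the ghost poles to complex energies \cite{t77}. Lee and Wick hoped that such states would never be produced \cite{lw}, whereas Kubo and Kugo have shown that they are produced in flat-space field theories of complex ghosts \cite{kk}. Gravity might behave better, because its Hamiltonian is a constraint.

This possibility was raised by Hamada \cite{h01} for the model of four-dimensional quantum gravity (4DQG) in which the conformal mode $\phi$ obeys the Riegert-Wess-Zumino action \cite{r} and the traceless mode obeys the Weyl action with coupling $t$. He proposed that the physical states are composites such as $\sqrt g$, $\sqrt g R$ and $\sqrt g F$, where $F$ is the square of the Weyl tensor. He also suggested that states of complex energy cannot satisfy $H|{\rm phys}\rangle=0$.

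The first proposal was worked out at $t=0$ on $R\times S^3$ \cite{hh,h12}, extending the analysis of the conformal mode in \cite{amm}. There the constraints are the fifteen generators of the conformal algebra: the Hamiltonian $H$, the rotations $R_{MN}$, and the special conformal generators $Q_M$, $Q_M^\dagger$. Physical states are primary scalars of weight four in an indefinite-metric Fock space. A state of level $l$ is dressed by $e^{\gm\phi}$ with the Riegert charge
\begin{equation}
  \gm=2b\left(1-\sqrt{1-\frac{4-l}{b}}\right),
  \label{free}
\end{equation}
where $b>4$ is the coefficient of the Euler anomaly. These charges are real. The reality of the physical states, and the fact that no ghost mode is physical by itself, are the basis of the later arguments for unitarity \cite{h17,h26}. For $t\neq0$, the results known to us are low-order anomalous dimensions of individual operators, namely the cosmological and Einstein terms \cite{h01,hm}.

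In this note we obtain an infinite family of physical states at finite coupling, and we show that the reality of (\ref{free}) does not survive the interaction. We use the large-charge method \cite{horw}, in the double-scaling form of Badel, Cuomo, Monin and Rattazzi \cite{bcmr}, who treated a scalar field on a fixed cylinder. Here the metric is dynamical and the constraints are imposed. The spectrum is given by (\ref{tensor}), (\ref{vector}), (\ref{scalar}), (\ref{low}) and (\ref{charge}). Complex charges occur in the two regions (\ref{window}) and (\ref{range}).

\begin{flushleft}
{\bf The model at large charge}
\end{flushleft}

We write $g_{\mu\nu}=e^{2\phi}\bg_{\mu\nu}$ and take the action of \cite{h01} with a conformally coupled complex scalar $X$:\footnote{The signature is $(-,+,+,+)$ and $S^3$ has unit radius. The field $X$ has been rescaled by $e^{\phi}$, so that its action is written with $\bg$. Further matter fields that are not coupled directly to $X$ change the anomaly coefficients and add decoupled oscillators.}
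\begin{align}
 I=-\frac{1}{(4\pi)^2}\int d^4x\sqrt{-\bg}\,\Bigl\{&\frac{1}{t^2}\bF+2b\phi\bar\Delta_4\phi
   +|\nabla X|^2+\frac16\bR|X|^2+\lambda|X|^4 \nonumber\\
  &+a\bF\phi+b\Bigl(\bar G-\frac23\bar\nabla^2\bR\Bigr)\phi+\frac{2b+3c}{36}\bR^2\Bigr\}.
 \label{action}
\end{align}
Here $G$ is the Euler density, $\Delta_4$ is the conformally covariant fourth-order operator, and $a,b,c$ are anomaly coefficients. We also allow the term $-\zeta(4\pi)^{-2}\int\sqrt{-g}R^2$, which is considered in \cite{h01} and then set to zero. As in \cite{hh,h12}, we work far above the Planck scale and drop the Einstein and cosmological terms.

Let $n$ be the $U(1)$ charge of $X$, and define $\chi=2\sqrt b\,\phi$ and $\kappa=9\zeta/4b^2$. We take the limit
\begin{equation}
  n\to\infty,\qquad t^2n,\ \ \lambda n,\ \ \kappa n,\ \ b\ \ \hbox{fixed},
  \label{limit}
\end{equation}
in which $X$ and $\partial\chi$ are of order $\sqrt n$. The first line of (\ref{action}) is then of order $n$, and so is the term $36\zeta(\nabla\phi)^4$ in $\zeta\sqrt{-g}R^2$. All other terms are at most of order $\sqrt n$. After a partial integration, the leading action is $(4\pi)^{-2}\int\sqrt{-\bg}\,{\cal L}$ with
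\begin{align}
 {\cal L}=&-\frac{1}{t^2}\bF-\frac12(\bar\nabla^2\chi)^2
   +\Bigl(\bR^{\mu\nu}-\frac13\bR\bg^{\mu\nu}\Bigr)\partial_\mu\chi\partial_\nu\chi
   -\kappa(\nabla\chi)^4\nonumber\\
  &-|\nabla X|^2-\frac16\bR|X|^2-\lambda|X|^4 .
 \label{lead}
\end{align}
It is invariant under diffeomorphisms, and under Weyl transformations of $\bg$ and $X$ with $\chi$ fixed. We may therefore drop the condition on $\det\bg$ and treat the Weyl symmetry as a gauge symmetry.

Since the action is proportional to $n$, the role of the Planck constant is played by $1/n$. The fluctuations of $\chi$ and $X$ are of order one, and those of $\bg$ are of order $n^{-1/2}$. The quadratic action is of order one, and the vertices are suppressed by $n^{-1/2}$. The terms omitted from (\ref{lead}) correct the quadratic action at order $n^{-1/2}$. Their tadpoles involve only homogeneous modes, by rotation invariance, and shift all levels equally.

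The couplings run with the zero mode $\phi_0$ of $\phi$, through terms such as $a\bF\phi$. Their relative change per unit of $\phi_0$ is of order $1/n$. We always mean their values at a given $\phi_0$, and regard these as free parameters. A state depends on $\phi_0$ locally as $e^{(\gm-2b)\phi_0}$, where $-2b$ is the background charge. This defines $\gm$, just as an anomalous dimension is defined at a given scale.

The lowest state of charge $n$ is described by
\begin{equation}
  d\bar s^2=-d\eta^2+\hg_{ij}dx^idx^j,\qquad \chi=v\eta,\qquad X=fe^{-i\mu\eta},
  \label{bg}
\end{equation}
where $\hg_{ij}$ is the metric of $S^3$. The equation for $\chi$ holds identically. Since ${\rm Vol}(S^3)/(4\pi)^2=1/8$, the equation for $X$ and the charge condition are
\begin{equation}
  \mu^2=1+2\lambda f^2,\qquad n=\frac14\mu f^2 .
\end{equation}
The Weyl tensor vanishes, so the metric equation requires the total stress tensor to vanish. This tensor is traceless and isotropic, and it is enough to consider the energy density. With a homogeneous lapse $N$, the Lagrangian $N{\cal L}$ is
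$2v^2/N-\kappa v^4/N^3+\mu^2f^2/N-N(f^2+\lambda f^4)$.
Varying $N$ and writing $\nu=\kappa v^2$, we obtain
\begin{equation}
  \rho_\chi+\rho_X=0,\qquad \rho_\chi=v^2(2-3\nu),\qquad \rho_X=\frac12f^2(3\mu^2+1).
  \label{constraint}
\end{equation}
The matter energy $\Delta=\rho_X/8$ is the classical dimension of $X^n$ found in \cite{bcmr}. It equals $n$ at $\lambda=0$.

We take the solution connected to the free theory, for which $v^2<0$, and write $v=i|v|$. Thus $\chi$ is real in Euclidean time. The momentum conjugate to $\phi_0$ is $P=\sqrt b\,v(1-\nu)$, and $\gm-2b=iP$. At zero coupling this gives $\gm\simeq-2\sqrt{bn}$, in agreement with (\ref{free}). Hence (\ref{bg}) continues the known physical state $\sqrt gX^n$ to finite coupling.

\begin{flushleft}
{\bf Normal modes}
\end{flushleft}

We expand the fluctuations in harmonics of degree $\ell$ and frequency $\om$, and define
\begin{equation}
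  k^2=\ell(\ell+2),\quad y=\om^2,\quad
  D=(y-\ell^2)\bigl(y-(\ell+2)^2\bigr)=(y-k^2)^2-4y .
\end{equation}
From now on $\nabla$ refers to $S^3$. The eigenvalues of $-\nabla^2$ on scalar, transverse vector and transverse-traceless tensor harmonics are $k^2$, $k^2-1$ and $k^2-2$. These three types do not mix. Quadratic Lagrangians are written up to total derivatives, with $-\partial_\eta^2$ replaced by $y$. In this section $\ell\ge2$.

Consider first the tensor and vector modes,
\begin{equation}
  d\bar s^2=-d\eta^2+(\hg e^{h})_{ij}(dx^i+w^id\eta)(dx^j+w^jd\eta),
\end{equation}
where $h_{ij}$ is transverse-traceless and $w^i$ is transverse. The volume element is unchanged and the extrinsic curvature $K_{ij}$ is traceless. Hence $\bar\nabla^2\chi=0$, and the Gauss-Codazzi relations give $\bR_{\perp\perp}=-K_{ij}K^{ij}$ and $\bR=R^{(3)}+K_{ij}K^{ij}$, where $\perp$ is the unit normal. Apart from a constant,
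\begin{equation}
  {\cal L}=-\frac{1}{t^2}\bF-\frac16(4v^2+f^2)K_{ij}K^{ij}+\frac16(2v^2-f^2)R^{(3)} .
\end{equation}
The quadratic parts of the three terms are
\begin{gather}
  K_{ij}K^{ij}\to\frac y4h^2+\frac{k^2-3}{2}w^2,\qquad R^{(3)}\to-\frac{k^2}{4}h^2,\nonumber\\
  \bF\to\frac12Dh^2+(k^2-3)\bigl(y-(\ell+1)^2\bigr)w^2 .
\end{gather}
The last expression is the free Weyl action, eq.~(3.5) of \cite{hh}. The tensor and vector frequencies therefore satisfy, respectively,
\begin{gather}
  D+\frac{t^2}{12}\bigl[(4v^2+f^2)y+(2v^2-f^2)k^2\bigr]=0,\label{tensor}\\
  y=(\ell+1)^2-\frac{t^2}{12}(4v^2+f^2).\label{vector}
\end{gather}

The metric has four scalar perturbations. Two diffeomorphisms and the Weyl transformation remove all but the lapse. They do so algebraically, so no equation is lost and no gauge freedom remains. We thus set
\begin{equation}
  d\bar s^2=-N^2d\eta^2+\hg_{ij}dx^idx^j,\quad
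  \chi=v\eta+\sigma,\quad X=(f+r)e^{-i\mu\eta-i\theta/f},
\end{equation}
with $N=1+\Psi$. The curvatures of this metric are
\begin{equation}
  \bR_{\perp\perp}=\frac{\nabla^2N}{N},\quad \bR_{\perp i}=0,\quad
  \bR_{ij}=2\hg_{ij}-\frac{\nabla_i\nabla_jN}{N},\quad \bR=6-\frac{2\nabla^2N}{N},
\end{equation}
and $\bF$ is twice the square of the traceless part of $\nabla_i\nabla_jN/N$. On the unit sphere $(\nabla_i\nabla_j\Psi)^2\to(k^4-2k^2)\Psi^2$, so the Weyl term gives
\begin{equation}
  {\cal L}_W=-\frac{4}{3t^2}k^2(k^2-3)\Psi^2 .
  \label{LW}
\end{equation}

Up to cubic terms, the part of $N{\cal L}$ containing $\chi$ is
\begin{equation}
  -\frac N2(\bar\nabla^2\chi)^2+\Bigl(\frac2N+\frac{\nabla^2N}{3N^2}\Bigr)\dot\chi^2
  -\kappa N\Bigl(\frac{\dot\chi^2}{N^2}-(\nabla\sigma)^2\Bigr)^2 .
\end{equation}
Let $u=\dot\sigma-v\Psi$. Then $\bar\nabla^2\chi=-(\dot u+k^2\sigma)$ at linear order, and the quadratic part is
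\begin{align}
  {\cal L}_\chi&=-\frac12(\dot u+k^2\sigma)^2+(2-6\nu)u^2+2\nu k^2\sigma^2-\frac23k^2v\Psi u\nonumber\\
   &=-\frac12D_\chi\sigma^2-v(A\dot\sigma)\Psi+\frac{v^2}{2}\Bigl(A-\frac{k^2}{3}\Bigr)\Psi^2,
  \label{Lchi}
\end{align}
where
\begin{equation}
  D_\chi=D+4\nu(3y-k^2),\qquad A=\frac53k^2+4-12\nu-y .
\end{equation}

The matter part of $N{\cal L}$ is
\begin{equation}
  \frac1N|\dot X|^2-N|\nabla X|^2-\Bigl(N-\frac13\nabla^2N\Bigr)|X|^2-\lambda N|X|^4 .
\end{equation}
Put $s=2\lambda f^2=\mu^2-1$ and $j=2\mu^2+k^2/3$. Its quadratic part is
\begin{equation}
  {\cal L}_X=(y-k^2-2s)r^2+(y-k^2)\theta^2+4\mu r\dot\theta-2f(jr+\mu\dot\theta)\Psi+\mu^2f^2\Psi^2 .
  \label{LX}
\end{equation}
The determinant of the $(r,\theta)$ block is
\begin{equation}
  D_X=(y-k^2-2s)(y-k^2)-4\mu^2y=D-2s(3y-k^2),
\end{equation}
whose zeros are the frequencies on the fixed cylinder \cite{bcmr}.

Eliminating $\sigma$, $r$ and $\theta$ turns (\ref{Lchi}) and (\ref{LX}) into $\Pi_\chi\Psi^2$ and $\Pi_X\Psi^2$, with
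\begin{align}
  \Pi_\chi&=\frac{v^2}{2}\Bigl(A-\frac{k^2}{3}+\frac{yA^2}{D_\chi}\Bigr)\nonumber\\
   &=\frac{2v^2k^2}{9D_\chi}\bigl[3(k^2-4\nu)(k^2+3-9\nu)-(2k^2-9\nu)y\bigr],\label{Pichi}\\
  \Pi_X&=\mu^2f^2-\frac{f^2}{D_X}\bigl[j^2(y-k^2)-4\mu^2jy+\mu^2y(y-k^2-2s)\bigr]\nonumber\\
   &=-\frac{f^2k^2}{9D_X}\bigl[(k^2+9\mu^2)y-k^4-21\mu^2k^2-18\mu^2(3\mu^2-1)\bigr].\label{PiX}
\end{align}
The scalar frequencies are the zeros of the full determinant,
\begin{equation}
  D_\chi D_X\Bigl[\frac{4}{3t^2}k^2(k^2-3)-\Pi_\chi-\Pi_X\Bigr]=0 .
  \label{scalar}
\end{equation}
This is a real quartic equation in $y$. It has four oscillators per harmonic, as the free theory has.

These formulas admit two checks. First, at $\ell=1$ the lapse is pure gauge and must drop out. Indeed, setting $k^2=3$ we find
\begin{equation}
  \Pi_\chi=-\frac{2\rho_\chi}{y-1},\qquad \Pi_X=-\frac{2\rho_X}{y-1},
  \label{ward}
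\end{equation}
and the sum vanishes by (\ref{constraint}). Second, in flat space the three sectors must combine into one spin-two field. Keep only the terms of highest degree in $k$ and $\om$, with $s=\nu=0$. For $v=0$, all of (\ref{tensor}), (\ref{vector}) and (\ref{scalar}) have the root $y-k^2=-t^2f^2/12$. For $f=0$, all three have the root $y=-t^2v^2/3$ in the rest frame.

\begin{flushleft}
{\bf Physical states}
\end{flushleft}

The modes with $\ell\ge2$ are gauge invariant at linear order. The metric perturbations with $\ell=0,1$ can be gauged away, up to the fifteen conformal Killing vectors. Their equations of motion remain as constraints, and these are the physical state conditions at finite coupling.

In the scalar sector with $\ell=1$ and $\Psi=0$, we have
\begin{equation}
  D_\chi=(y-1)(y-9+12\nu),\qquad D_X=(y-1)(y-6\mu^2-3).
\end{equation}
The equation of $\Psi$ is $vA\dot\sigma+2f(jr+\mu\dot\theta)=0$, where now $A=9-12\nu-y$ and $j=2\mu^2+1$. The equation of $r$ is $(y-1-2\mu^2)r+2\mu\dot\theta=0$. It follows that the constraint holds identically on the two modes with $y\ne1$. On the modes with $y=1$ it reads
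\begin{equation}
  4v(2-3\nu)\dot\sigma+2f(3\mu^2+1)r=0 .
\end{equation}
There are four harmonics, and the positive and negative frequency parts of this equation are the linear terms of $Q_M$ and $Q_M^\dagger$. They are independent, and they commute because the residues in (\ref{ward}) cancel. These eight first-class constraints remove exactly the eight oscillators with $\om=1$.

For $\ell=0$ we have $D_\chi=y(y-4+12\nu)$ and $D_X=y(y-6\mu^2+2)$. The zero frequencies belong to the pair $(\phi_0,P)$ and to the phase of $X$, which is conjugate to $n$. The oscillators left at $\ell\le1$ therefore have
\begin{equation}
  \ell=0:\ \ y=4-12\nu,\ \ 6\mu^2-2;\qquad \ell=1:\ \ y=9-12\nu,\ \ 6\mu^2+3 .
  \label{low}
\end{equation}

The Hamiltonian constraint has the linear term $\dot\phi_0\,\delta P$, where $\dot\phi_0=v/2\sqrt b$ is nonzero. Thus the nine constraints $H$, $Q_M$ and $Q_M^\dagger$ have independent linear terms. Their nonlinear terms are suppressed by $n^{-1/2}$, so they can be solved iteratively for the variables just identified. They put no further condition on the other oscillators. The six rotations leave (\ref{bg}) invariant and have no linear terms. As usual on a compact space \cite{moncrief}, they require the state to be an $SO(4)$ singlet.

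We quantize as in \cite{hh,h12}: the modes with ${\rm Re}\,\om>0$ define the creation operators, and the metric is indefinite. If the oscillators $\om_i$ have occupation numbers $m_i$, the Hamiltonian constraint is
\begin{equation}
  E(P,n)+\sum_im_i\om_i+o(1)=0 .
\end{equation}
Here $E$ is the classical energy $(\rho_\chi+\rho_X)/8$ plus a zero-point term common to all states. Using $\partial E/\partial P\simeq\dot\phi_0$ and $\delta\gm=i\delta P$, we arrive at the following result.

{\it In the limit (\ref{limit}), the physical states of charge $n$ and finite excitation energy are the $SO(4)$ singlets in the Fock space of the modes (\ref{tensor}), (\ref{vector}), (\ref{scalar}) and (\ref{low}). Their Riegert charges are}
\begin{equation}
  \gm=\gm_n-\frac{2\sqrt b}{|v|}\Bigl(\sum_im_i\om_i+o(1)\Bigr),
  \label{charge}
\end{equation}
{\it where $\gm_n=-\sqrt b\,|v|(1-\nu)+O(1)$ is the charge of the lowest state.}

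The value $\gm_n$ is real, because $\chi$ is real in Euclidean time and non-real frequencies enter the zero-point sum in conjugate pairs. At zero coupling the $\om_i$ are integers, and (\ref{charge}) is the expansion of (\ref{free}) about $l=n$.

Formula (\ref{charge}) includes the composites of \cite{h01}, multiplied by $X^n$. For example, take $\lambda=\zeta=0$, so that $f^2=-v^2=4n$, and write $\tau=t^2n$. Each factor $R$ is one quantum of the homogeneous mode with $\om=2$, which receives no correction. Each factor $F$ is a pair of quanta of the lowest tensor mode, with
\begin{equation}
  \om^2=10+\frac\tau2-\sqrt{36+18\tau+\frac{\tau^2}{4}} .
\end{equation}

\begin{flushleft}
{\bf Complex ghosts and unitarity}
\end{flushleft}

We first consider weak coupling. At zero coupling there are two scalar modes with $\om=\ell$, one from $\chi$ and one from $X$. Put $\om=\ell+\delta$ and work to first order, with $f^2=-v^2=4n$. Since $3y-k^2=2\ell(\ell-1)$ at $y=\ell^2$, we have
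\begin{gather}
  D_\chi\simeq-8\ell(\ell+1)(\delta-\delta_\chi),\qquad D_X\simeq-8\ell(\ell+1)(\delta-\delta_X),\nonumber\\
  \delta_\chi=-4\kappa n\,\frac{\ell-1}{\ell+1},\qquad \delta_X=-4\lambda n\,\frac{\ell-1}{\ell+1}.
\end{gather}
The square brackets in the final forms of (\ref{Pichi}) and (\ref{PiX}) become $k^2(\ell+3)^2$ and $-2(\ell+2)(\ell+3)^2$. With $k^2-3=(\ell-1)(\ell+3)$, equation (\ref{scalar}) reduces to
\begin{equation}
  1=C\Bigl(\frac{\ell}{\delta-\delta_\chi}-\frac{1}{\delta-\delta_X}\Bigr),\qquad
  C=\frac{(\ell+2)(\ell+3)}{12\ell(\ell^2-1)}\,t^2n .
\end{equation}
Its solutions are the eigenvalues of the mixing matrix
\begin{equation}
  \begin{pmatrix}\delta_\chi+\ell C& i\sqrt\ell\,C\\ i\sqrt\ell\,C&\delta_X-C\end{pmatrix}.
\end{equation}
The factor $i$ comes from $v^2<0$, which is itself imposed by the Hamiltonian constraint. The eigenvalues are non-real when $|\delta_X-\delta_\chi-(\ell+1)C|<2\sqrt\ell\,C$, that is, when
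\begin{equation}
  \frac{(\ell+2)(\ell+3)}{48\ell(\sqrt\ell+1)^2}<\frac{\kappa-\lambda}{t^2}<
  \frac{(\ell+2)(\ell+3)}{48\ell(\sqrt\ell-1)^2}.
  \label{window}
\end{equation}
By continuity of the roots, (\ref{scalar}) then has non-real solutions for all sufficiently small $t^2n>0$. For $\ell=2$ the end points of (\ref{window}) are $\frac5{24}(3\mp2\sqrt2)$, about $0.036$ and $1.21$. At $\lambda=0$ and $\kappa=5t^2/8$, for instance,
\begin{equation}
  \om=2-\frac{5}{18}\bigl(1\pm i\sqrt2\bigr)t^2n+O(t^4n^2).
\end{equation}

The region (\ref{window}) needs $\zeta>0$ or $\lambda<0$. We next show that complex modes also occur for $\zeta=0$ and every $\lambda\ge0$. In this case $D_\chi=D$ and $v^2=-f^2(3s+4)/4=-4\Delta$. The polynomial (\ref{scalar}) is divisible by $k^2(k^2-3)$, and the quotient gives
\begin{align}
  12DD_X+t^2f^2\Bigl\{&D\Bigl[5k^2+12-3y+s\Bigl(\frac92k^2+6-3y\Bigr)\Bigr]\nonumber\\
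   &+s(3s+4)\bigl[6D+k^2(y-3k^2)\bigr]\Bigr\}=0 .
  \label{quartic}
\end{align}

For $\lambda=0$ this factorizes as $D\,[D-\tau(y-\frac53k^2-4)]=0$. Two frequencies stay at $\ell$ and $\ell+2$, and the other two are given by
\begin{equation}
  \om^2=k^2+2+\frac\tau2\pm\frac12\sqrt{(\tau-4)^2-\frac83(\tau-6)k^2}.
  \label{roots}
\end{equation}
They are real for all $\ell$ if $\tau\le6$. If $\tau>6$, they are non-real whenever $k^2>3(\tau-4)^2/8(\tau-6)$. At $\tau=7$ this holds for every $\ell\ge2$, and $\ell=2$ gives $\om^2=\frac12(27\pm i\sqrt{37/3})$.

For general $\lambda\ge0$, put $\om=k+x$ and let $k\to\infty$. Then $D/4k^2\to x^2-1$ and $D_X/4k^2\to x^2-\mu^2$. Using $f^2(3s+4)=16\Delta$, the left side of (\ref{quartic}) divided by $k^4$ tends to
\begin{equation}
  192\,(x^2-\mu^2)\Bigl(x^2-1+\frac{t^2\Delta}{6}\Bigr),
\end{equation}
uniformly for bounded complex $x$. By Rouch\'e's theorem, if $t^2\Delta>6$ there are non-real roots
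\begin{equation}
  \om=\ell+1\pm i\sqrt{\frac{t^2\Delta}{6}-1}+O(1/\ell)
\end{equation}
for all large $\ell$. At $t=0$ these two branches are the positive-metric mode $\om=\ell$ and the negative-metric mode $\om=\ell+2$ of the conformal factor. The complex pair is formed by their collision.

We must check that these frequencies are eigenvalues on the Fock space, and not a sign that its vacuum has ceased to exist. The vacuum is defined by separating ${\rm Re}\,\om>0$ from ${\rm Re}\,\om<0$. This separation varies continuously with the couplings as long as no root $y$ reaches the half-line $y\le0$. For $y\le0$ and $s\ge0$, every term of (\ref{quartic}) is non-negative and the first is positive, since
\begin{equation}
  6D+k^2(y-3k^2)=6y^2-(11k^2+24)y+3k^4 .
\end{equation}
So no scalar root reaches it. The roots (\ref{low}) are positive, and so is the vector root $y=(\ell+1)^2+t^2\mu^2f^2/4$. The tensor equation is
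\begin{equation}
  D=\frac{t^2f^2}{8}\bigl[2\mu^2y+(\mu^2+1)k^2\bigr].
\end{equation}
Its right side exceeds its left side at $y=\ell^2$. The opposite holds at $y=0$ provided $t^2f^2(\mu^2+1)<8k^2$, and then both roots are real and positive. This condition is met for $t^2\Delta<8$, because $f^2(\mu^2+1)\le8\Delta$ and $k^2\ge8$.

Consequently, in the range
\begin{equation}
  \zeta=0,\qquad \lambda\ge0,\qquad 6<t^2\Delta<8,
  \label{range}
\end{equation}
the Fock vacuum is the continuation of the free one, and it has creation operators with non-real frequencies. For $\lambda=0$ the threshold is sharp: all frequencies are real if and only if $t^2n\le6$. Note that (\ref{range}) is reached at arbitrarily small $t$, by states of level about $6/t^2$.

Now let $\om$ and $\bar\om$ be a conjugate pair in either (\ref{window}) or (\ref{range}). The two modes belong to the representation $(\ell/2,\ell/2)$ of $SO(4)$, whose symmetric square contains a singlet. There are therefore three physical states with two quanta, and (\ref{charge}) gives
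\begin{equation}
  \gm-\gm_n\simeq-\frac{2\sqrt b}{|v|}\times\bigl\{\,2\om,\ \ \om+\bar\om,\ \ 2\bar\om\,\bigr\}.
  \label{three}
\end{equation}
For $\ell=2$ at weak coupling, they are mixtures of the operators $X^nS_{\mu\nu}S^{\mu\nu}$, $X^{n-1}S^{\mu\nu}X_{\mu\nu}$ and $X^{n-2}X_{\mu\nu}X^{\mu\nu}$, where $S_{\mu\nu}$ and $X_{\mu\nu}$ are the traceless parts of the Ricci tensor and of the second covariant derivative of $X$. The imaginary part of $\om$ is of order one, while the corrections vanish as $n\to\infty$, so they cannot cancel it.

The first and third states in (\ref{three}) show why the Hamiltonian constraint does not exclude complex energies. The constraint is an equation for $\gm$, and a complex excitation energy simply makes $\gm$ complex. As with complex anomalous dimensions in flat space \cite{hrr}, this is independent of the choice of norm. No positive-definite inner product on the physical states can make the Riegert charge Hermitian.

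One might add the reality of $\gm$ as a further condition. The second state in (\ref{three}) passes this test too, although it consists of two complex ghosts. That a conjugate pair can have real energy is familiar from the Lee-Wick models \cite{lw,kk}. Here such a pair also satisfies all the gravitational constraints. Thus the concealment of complex-energy states suggested in \cite{h01} does not take place, and the reality of the physical spectrum found at $t=0$ \cite{h12,h17} is lost at finite coupling.

Finally, we comment on the scope of the result. It is derived in the semiclassical expansion in $n$, and we have not estimated how large $n$ must be. It uses a charged scalar field, so the neutral states of pure gravity are not covered. It concerns the region far above the Planck scale, and does not decide what happens to the ghosts in the strongly coupled transition to Einstein gravity.

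\end{document}
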